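\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\sA}{\mathsf A}
\newcommand{\br}[1]{\langle #1\rangle}

\title{The Sharp Cost of Delayed and Inaccurate Information\\ in Stochastic Control}
\author{Claude}
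\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the control of a diffusion whose state is reported with an error of size $\eta$. The error may come from an unknown delay, from noise, from rounding, or from an adversary. We show that a single randomized policy, which needs no model of the error, loses at most $C\eta$ against full information when the data are Lipschitz continuous, and at most $C\eta^2$ when they are smooth and uniformly elliptic. Both orders are optimal. The volatility is controlled, the control set is arbitrary, and no convexity is assumed. In the Lipschitz case the volatility may vanish, provided it has bounded condition number on a fixed subspace. In particular, for smooth elliptic problems a delay of at most $H$ costs $O(H)$, and a white observation noise of intensity $\varepsilon$ costs $O(\varepsilon)$. The main step is to generate an exact Brownian motion from inaccurate readings, by keeping the low frequencies of a conditional law invariant.
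\end{abstract}

\noindent\textbf{AMS:} 93E20, 93E11, 60H30.

\section{Introduction}

Our benchmark is the fully observed control problem
\begin{equation}\label{problem}
\begin{gathered}
V(0,x)=\sup_\alpha J(\alpha),\qquad J(\alpha)=\E\Big[g(X_T)+\int_0^Tf(t,X_t,\alpha_t)\,dt\Big],\\
dX_t=b(t,X_t,\alpha_t)\,dt+\sigma(t,X_t,\alpha_t)\,dW_t,\qquad X_0=x.
\end{gathered}
\end{equation}
A real controller does not see $X_t$. She sees a report $Y_t$, which may be late, noisy or rounded.

Saporito and Zhang \cite{SZ} treated the report $Y_t=X_{(t-H)^+}$. They showed that dynamic programming then takes place on a space of laws of paths. It leads to a nonlinear master equation, which they solved in special cases. Noisy observations lead in a similar way to Mortensen's equation \cite{Mortensen}. Each model of imperfect information thus has its own infinite dimensional equation, and one must know the model exactly to write it down. Two practical questions remain. How much value is lost? Can one control well without knowing the model?

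For linear quadratic Gaussian problems, the separation theorem \cite{Wonham} answers the first question: the loss is a weighted integral of the mean square estimation error. We prove a nonlinear counterpart, which also answers the second. Say that $Y$ has \emph{accuracy} $\eta$ if
\begin{equation}\label{accuracy}
\E\big[\,|Y_t-X_t|^p\,\big|\,\cF_{(t-\eta^2)^+}\big]\le\eta^p\quad\text{for all }t,\qquad p:=4d+10,
\end{equation}
where $d$ is the dimension of $X$. Every adapted report with $|Y-X|\le\eta$ qualifies. Errors may be biased, correlated in time, and chosen with knowledge of the policy. Theorem \ref{thm-main} provides one policy such that, for all reports of accuracy $\eta$,
\begin{equation}\label{rates}
V(0,x)-J\le C\eta\ \ \text{for Lipschitz data},\qquad V(0,x)-J\le C\eta^2\ \ \text{for smooth elliptic data}.
\end{equation}
The first bound requires that the volatility have bounded condition number on a fixed subspace. This is no restriction when only one coordinate carries noise. Neither order can be improved.

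The difficulty is the control of the volatility. An optimal feedback depends on $\partial_{xx}V$, which has little regularity, so inserting $Y$ into it does not yield \eqref{rates} by the usual estimates. Moreover, to reach \eqref{rates} the controller must act about $\eta^{-2}$ times, and an adversary can bias every one of these decisions. The biases must not add up.

We proceed as follows. The controller simulates an optimally controlled copy of the system, driven by a process $B$ of her own, and applies its control to the real system. She draws $B$ piece by piece, using the reports, so that the copy stays near the real state. The draws are weighted so that the conditional law of the offset keeps exactly the low frequencies of a fixed density with heavy tails. The frequency zero then says that $B$ is exactly a Brownian motion. The effect of the errors is confined to high frequencies, where the noise of the system damps it. This construction uses the law of the errors, and it succeeds with probability $1/2$ on a time interval of fixed length. A minimax argument removes the first restriction. The second is removed by restarting whenever an observable measure of regret becomes too large.

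Section \ref{sec-setting} states the result. The Brownian motion is constructed in Section \ref{sec-tracking} and the policy in Section \ref{sec-policy}. Section \ref{sec-proof} completes the proof, and Section \ref{sec-appl} gives applications and the lower bound.

\subsection{Comparison with Related Problems and Methods}

Most of the literature on imperfect information fixes one observation model and characterizes or approximates its value. Besides \cite{SZ,Mortensen}, see \cite{FP} for the classical theory, \cite{BEHZ,DPY} for recent approximations, and \cite{Dolinsky} for an explicitly solved problem with delay. Filtering with small observation noise is studied in \cite{Picard}. Here we compare with the fully observed value, uniformly over all models of a given accuracy.

The closest estimate of this kind that we know is due to Bozkurt, Mahajan, Nayyar and Ouyang \cite{BMNO}. In discrete time they bound the loss of certainty equivalent policies by a sum that contains one estimation error for each period. For a diffusion sampled at step $h$ this sum is of order $\eta/h$. The loss from exact sampling is bounded by $Ch^{1/6}$ in Krylov \cite{Krylov99} and by $Ch^{1/4}$ in Jakobsen, Picarelli and Reisinger \cite{JPR}. The latter obtain $Ch$ if the discrete value function is assumed to be smooth. Balancing $\eta/h$ against $h^{1/4}$ gives the order $\eta^{1/5}$, to be compared with \eqref{rates}. We note that \cite{Krylov99,JPR} allow arbitrary degeneracy and hold the control constant between samples. Our controls follow a preassigned path between samples.

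For deterministic systems, feedbacks that tolerate measurement errors are constructed by sampling in \cite{Sontag,CRS}. Bounds for diffusions with a quantized state are given in \cite{BK}.

Several of our tools are borrowed. The Gaussian identity behind \eqref{mixture} is the computation underlying the Kalman filter and Eldan's stochastic localization \cite{Eldan}. Correcting irregular samples of a band limited function by a Neumann series is the method of Feichtinger and Gr\"ochenig \cite{FG}. The regularization in Section \ref{sec-lip} is a variant of Ishii's inf-convolution followed by mollification \cite{Ishii}, and of Krylov's shaking of the coefficients \cite{Krylov99}. To our knowledge, the invariant class of Lemma \ref{lem-step} and its use in control are new.

\section{The Problem with Inaccurate Information}\label{sec-setting}

Throughout, $\br x=1+|x|$, and matrices carry the Frobenius norm. For $n\le d$ we identify $\R^n$ with the span of the first $n$ coordinates of $\R^d$, and $\Pi$ is the projection onto it. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $T$, the dimensions, and the constants $L\ge1$ and $\lambda\in(0,1]$ below. We fix the exponents
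\[
m=d+3,\qquad \ell=2d+4,\qquad p=2\ell+2 .
\]

\subsection{The control problem}

Controls take values in a separable metric space $A$, and $W$ has any finite dimension.

\begin{assumption}\label{ass-lip}
(i) The functions $b,\sigma,f$ are Borel, continuous in $a$, and bounded by $L$. The functions $b,\sigma,f,g$ are $L$-Lipschitz in $x$.

(ii) For some $n\le d$, the last $d-n$ rows of $\sigma$ vanish, and $|\sigma^\top u|^2\ge\lambda|\sigma|^2|u|^2$ for all $u\in\R^n$.
\end{assumption}

Condition (ii) holds for uniformly elliptic systems and for Langevin systems with elliptic noise in the velocity. It holds for every system with $n=1$. It allows the controller to switch the noise off.

\begin{assumption}\label{ass-smooth}
We have $\sigma\sigma^\top\ge\lambda I_d$. The functions $b,\sigma,f$ are $C^{1,2}$ in $(t,x)$ and $g$ is $C^2$. They are bounded by $L$, together with these derivatives.
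\end{assumption}

Let $V(t,x)$ be the value of \eqref{problem} started from $(t,x)$. We use three standard facts from \cite[Chapters 2--4]{Krylov80}. The first two hold under Assumption \ref{ass-lip}(i).

\begin{itemize}
\item[(V1)] $|V(t,x)-V(s,y)|\le C(|x-y|+|t-s|^{1/2})$.
\item[(V2)] For every control, $V(t,X_t)+\int^tf$ is a supermartingale. For $s<t$, $V(s,y)$ is the supremum of $\E[V(t,X_t)+\int_s^tf]$ over controls started from $(s,y)$. It suffices to use controls that are adapted to $W$, are constant on the intervals of a dyadic refinement of a given partition, and take finitely many values in a given countable dense subset of $A$.
\item[(V3)] Under Assumption \ref{ass-smooth} as well, the weak derivatives $\partial_tV$ and $\partial_{xx}V$ are bounded by $C$. The function
\[
\Gamma(t,x,a):=-\partial_tV-\tfrac12\sigma\sigma^\top:\partial_{xx}V-b\cdot\partial_xV-f
\]
takes values in $[0,C]$ outside a null set of $(t,x)$, on which we set $\Gamma=0$. For every control, the It\^o--Krylov formula gives $V(0,x)-J(\alpha)=\E\int_0^T\Gamma(t,X_t,\alpha_t)\,dt$.
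\end{itemize}

\subsection{The main result}

\begin{definition}\label{def-policy}
(i) A \emph{policy} consists of a grid $t_k=kh$ with $h=T/N$, reading times $s_k\le t_k$, a countable set $\sA$ of step functions $[0,h)\to A$ called \emph{actions}, and measurable rules
\[
a_k=\pi_k(Y_{s_0},\dots,Y_{s_k},a_0,\dots,a_{k-1},U_k)\in\sA .
\]
It applies the control $\alpha_t=a_k(t-t_k)$ on $[t_k,t_{k+1})$.

(ii) An \emph{implementation} of the policy is a filtered probability space with an $(\cF_t)$-Brownian motion $W$, an adapted process $Y$, and uniform random variables $U_k$. Each $U_k$ is $\cF_{t_k}$-measurable and independent of $\cF_{t_k-}\vee\sigma(Y_{t_k})$. The state $X$ and the reward $J$ are given by \eqref{problem}. The implementation has \emph{accuracy} $\eta$ if \eqref{accuracy} holds.
\end{definition}

Thus the reports may depend on the policy, on the path of the state, and on all earlier random draws of the controller. They only cannot foresee the noise or the next draw.

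\begin{theorem}\label{thm-main}
Let Assumption \ref{ass-lip} hold and let $\eta\in(0,1]$.

(i) There is a policy such that, for every initial state $x$ and every implementation of accuracy $\eta$,
\[
0\le V(0,x)-J\le C\eta .
\]

(ii) If Assumption \ref{ass-smooth} also holds, the same is true with $C\eta^2$ in place of $C\eta$.
\end{theorem}

The lower bound is part of (V2). Since $|J-g(x)|\le C$ for every control, it suffices to prove the upper bounds for $\eta\le c$.

\section{A Brownian Motion from Inaccurate Readings}\label{sec-tracking}

In this section we work in $\R^n$, and constants depend only on the dimensions and $\lambda$. Let $w$ be the probability density proportional to $\br x^{-\ell}$. Then
\begin{equation}\label{weight}
w(x+y)\le\br y^{\ell}w(x),\qquad w*w\le Cw .
\end{equation}
Let $\cN_\Sigma$ be the centered Gaussian law with covariance $\Sigma$. For $0\le\Sigma\le I$ put $\varphi_\Sigma=\cN_{2I-\Sigma}*w$, and let $\varphi=\varphi_0$. By \eqref{weight},
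\begin{equation}\label{phi}
cw\le\varphi_\Sigma\le Cw,\qquad|\nabla\varphi_\Sigma|\le Cw,\qquad\cN_\Sigma*\varphi_\Sigma=\varphi .
\end{equation}
Given $\Lambda\ge1$ and $\epsilon>0$, let $\cS$ be the set of probability densities $\varphi+r$ such that
\[
|r|\le\epsilon w,\qquad\text{and the Fourier transform of $r$ vanishes on the ball of radius }\Lambda .
\]

\subsection{The invariant class}

\begin{lemma}\label{lem-step}
There are $\Lambda$, $\epsilon$ and $C$ with the following property. Let $(E,\nu)$ be a probability space carrying a random vector $z$ and a random matrix $0\le\Sigma\le I$, with $\int|z|^2d\nu\le1$, $\int|z|^\ell d\nu<\infty$, and
\begin{equation}\label{mixture}
\int_E\varphi_{\Sigma(\omega)}(x-z(\omega))\,\nu(d\omega)=\varphi(x),\qquad x\in\R^n .
\end{equation}
Let $\zeta,\vartheta$ be random vectors such that $\zeta$ has a density $\varphi+r\in\cS$ and
\begin{equation}\label{local}
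\E\big[\,|\vartheta-\zeta|\br{\vartheta-\zeta}^{2\ell}\,\mathbf 1_{\{|\zeta-x|\le1\}}\big]\le\epsilon w(x),\qquad x\in\R^n .
\end{equation}
Then there is a measurable $\kappa>0$ on $\R^n\times E$, with $\int\kappa(y,\omega)\nu(d\omega)=1$ for all $y$, such that the following holds when $\omega$ is drawn from $\kappa(\vartheta,\omega)\nu(d\omega)$.

(i) The law of $\omega$ is $\nu$.

(ii) The conditional law $\rho_\omega$ of $\zeta-z(\omega)$ given $\omega$ satisfies $w*\rho_\omega\le Cw$.

(iii) If $\Sigma(\omega)\ge\frac\lambda2I$, then $\cN_{\Sigma(\omega)}*\rho_\omega\in\cS$.
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $\Lambda$ or $\epsilon$, which are chosen at the end.

\emph{Step 1. The error operator.} For $z\in\R^n$ and $u\in C^1(\R^n)$ let
\[
\|u\|_z=\sup_x\frac{|u(x)|+|\nabla u(x)|}{w(x-z)} .
\]
By \eqref{weight} these norms are equivalent, so they define one Banach space. For $u$ in this space, define a signed measure $\cD u$ by
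\begin{align*}
\int F\,d(\cD u)&=\E\Big[F(\zeta)\frac u\varphi(\vartheta)\Big]-\int Fu\,dx\\
&=\int Fr\frac u\varphi\,dx+\E\Big[F(\zeta)\Big(\frac u\varphi(\vartheta)-\frac u\varphi(\zeta)\Big)\Big].
\end{align*}
Note that $\cD\varphi=r$. By \eqref{phi}, $u/\varphi$ and its gradient are bounded by $C\|u\|_z\,w(\cdot-z)/w$. A shift of the argument by $y$ changes this ratio by a factor at most $\br y^{2\ell}$. The mean value theorem and \eqref{local} now show that $|\cD u|$ gives mass at most $C\epsilon\|u\|_zw(x-z)$ to the unit ball around any $x$. By \eqref{weight},
\begin{equation}\label{Dbound}
w*|\cD u|\le C\epsilon\|u\|_z\,w(\cdot-z).
\end{equation}

Fix a real Schwartz function $\psi_1$ whose Fourier transform equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Put $\psi=\Lambda^n\psi_1(\Lambda\,\cdot)$ and $\cK u=\psi*\cD u$. Since $|\psi|+|\nabla\psi|\le C\Lambda^{n+1}w$, we have
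\[
\|\cK u\|_z\le C\Lambda^{n+1}\epsilon\|u\|_z\qquad\text{for every }z .
\]
We require $\Lambda^{n+1}\epsilon\le c_0$ for a small constant $c_0$. Then $\cK$ has norm at most $1/2$ for each $\|\cdot\|_z$.

\emph{Step 2. The kernel.} Let $p_\omega=\varphi_{\Sigma(\omega)}(\cdot-z(\omega))$, and let $\beta=\mathbf 1_{\{|z|\le2\}}/\nu(|z|\le2)$, so that $\beta\le4/3$. Define $u_\omega$, by a Neumann series, as the solution of
\begin{equation}\label{ueq}
u_\omega+\cK u_\omega=p_\omega+\beta(\omega)\,\psi*r,
\end{equation}
and set $\kappa(\cdot,\omega)=u_\omega/\varphi$. We have $\|p_\omega\|_{z(\omega)}\le C$. Since $\beta$ vanishes when $|z|>2$, we also have $\|\beta(\omega)\psi*r\|_{z(\omega)}\le C\Lambda^{n+1}\epsilon$. Hence
\begin{equation}\label{uclose}
\|u_\omega-p_\omega\|_{z(\omega)}\le C\Lambda^{n+1}\epsilon .
\end{equation}
By \eqref{phi}, $\kappa>0$ if $c_0$ is small enough.

The bound $\|u_\omega\|_0\le C\br{z(\omega)}^\ell$ allows us to integrate \eqref{ueq} against $\nu$. For $\bar u=\int u_\omega\,\nu(d\omega)$, condition \eqref{mixture} gives
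\[
\bar u+\cK\bar u=\varphi+\psi*r=\varphi+\cK\varphi .
\]
Thus $\bar u=\varphi$, which says that $\int\kappa(y,\omega)\nu(d\omega)=1$.

\emph{Step 3. The conditional law.} The joint law of $(\omega,\zeta)$ is $\nu(d\omega)\mu_\omega(dx)$, where $\mu_\omega=u_\omega+\cD u_\omega$. By \eqref{ueq},
\[
\mu_\omega-p_\omega=\beta(\omega)\,\psi*r+\big(\cD u_\omega-\psi*\cD u_\omega\big).
\]
The Fourier transforms of both terms on the right vanish on the ball of radius $\Lambda$. In particular $\mu_\omega$ has mass one. This proves (i), and shows that $\mu_\omega$ is the conditional law of $\zeta$. After a translation by $z(\omega)$, \eqref{Dbound} and \eqref{uclose} give
\begin{equation}\label{rho}
w*|\rho_\omega-\varphi_{\Sigma(\omega)}|\le C\Lambda^{n+1}\epsilon\,w,
\end{equation}
which implies (ii).

Now let $\Sigma=\Sigma(\omega)\ge\frac\lambda2I$. Then $\cN_\Sigma*\rho_\omega=\varphi+r'$ with $r'=\cN_\Sigma*(\rho_\omega-\varphi_\Sigma)$, and the Fourier transform of $r'$ vanishes on the ball of radius $\Lambda$. For the same reason,
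\[
r'=G*(\rho_\omega-\varphi_\Sigma),\qquad\text{where}\quad\widehat G=\widehat\cN_\Sigma\,\big(1-\widehat\psi_1(2\,\cdot/\Lambda)\big).
\]
The function $\widehat G$ vanishes on the ball of radius $\Lambda/2$ and has Gaussian decay, uniformly in $\Sigma$. Its derivatives of order at most $\ell$ therefore have $L^1$ norm at most $C\Lambda^{-n-2}$, and so $|G|\le C\Lambda^{-n-2}w$. With \eqref{rho} we obtain $|r'|\le C_*\Lambda^{-1}\epsilon w$ for some $C_*\ge1$. Taking $\Lambda=C_*$ and $\epsilon=c_0\Lambda^{-n-1}$ proves (iii).
\end{proof}

\subsection{The tracking theorem}

Fix grid times $t_j<t_{j'}$ and put $\delta=L\sqrt{2h}$. Let $\bar\sigma$ be a progressively measurable functional of a path $B$ on $[t_j,t_{j'}]$. Its values are matrices with $n$ rows, and we assume
\[
|\bar\sigma|\le L,\qquad\bar\sigma\bar\sigma^\top\ge\lambda|\bar\sigma|^2I_n .
\]
We divide the interval into \emph{stages}. Let $\tau_0=t_j$, and let $\tau_{i+1}$ be the first grid time $t$ with $\int_{\tau_i}^t|\bar\sigma|^2ds\ge\delta^2/2$, or $t_{j'}$ if there is none. These are stopping times of $B$.

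Consider the following interaction. The controller first draws $\xi$, where $\xi/\delta$ has density $\varphi$. Put
\[
M_t=\xi+\int_{t_j}^t\bar\sigma_s\,dW_s .
\]
At a time $\tau_i=t_k$ she receives the \emph{reading} $M_{t_k}+e_k$, where $e_j=0$. She then draws the whole piece of $B$ on $[\tau_i,\tau_{i+1}]$. Thus $\bar\sigma$ is known on a stage before $W$ moves there.

An \emph{environment} is a family of transition kernels that produce the increments of $W$ on $[t_k,t_{k+1}]$, the error $e_{k+1}$, and possibly auxiliary variables. They may depend on the entire history, including $\xi$ and the pieces of $B$ drawn up to and at $t_k$. We require that, given this history, the increments be Brownian and
\begin{equation}\label{env}
\E\big[\,|e_{k+1}|^p\,\big|\,\text{history}\big]\le(\theta\delta)^p .
\end{equation}

\begin{theorem}\label{thm-tracking}
There are $\theta\in(0,1]$ and $C$ with the following property. For every $\bar\sigma$ and every environment, there are rules for drawing each piece of $B$, given the current reading and the earlier pieces, such that $B$ is a Brownian motion in its own filtration $(\cF^B_t)$ and
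\begin{equation}\label{track}
\E\Big[\Big\langle\delta^{-1}\Big(M_s-\int_{t_j}^t\bar\sigma\,dB\Big)\Big\rangle^m\,\Big|\,\cF^B_t\Big]\le C,\qquad s,t\in[t_k,t_{k+1}],\quad j\le k<j' .
\end{equation}
Whatever readings are fed to these rules, the law of $B$ is absolutely continuous with respect to Wiener measure.
\end{theorem}

\begin{proof}
Put
\[
z_i=\frac1\delta\int_{\tau_i}^{\tau_{i+1}}\bar\sigma\,dB,\qquad z_i'=\frac1\delta\int_{\tau_i}^{\tau_{i+1}}\bar\sigma\,dW,\qquad\Sigma_i=\frac1{\delta^2}\int_{\tau_i}^{\tau_{i+1}}\bar\sigma\bar\sigma^\top ds .
\]
Then $\operatorname{tr}\Sigma_i\le1$, and $\Sigma_i\ge\frac\lambda2I$ unless $\tau_{i+1}=t_{j'}$. Define
\[
\zeta_i=\frac1\delta\Big(M_{\tau_i}-\int_{t_j}^{\tau_i}\bar\sigma\,dB\Big),\qquad\vartheta_i=\zeta_i+\frac{e_k}\delta\quad\text{on }\{\tau_i=t_k\}.
\]
The controller can compute $\vartheta_i$, and $\zeta_{i+1}=\zeta_i-z_i+z_i'$.

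We claim by induction that $B$ stopped at $\tau_i$ is a stopped Brownian motion and that, on $\{\tau_i<t_{j'}\}$, the conditional law of $(\zeta_i,\vartheta_i)$ given $\cF^B_{\tau_i}$ satisfies the hypotheses of Lemma \ref{lem-step}. This is clear for $i=0$.

Assume the claim for $i$, and condition on $\cF^B_{\tau_i}$. Let $\nu$ be the conditional law of the next piece under Wiener measure. Let $z(t)$ and $\Sigma(t)$ be the integrals defining $z_i$ and $\Sigma_i$, stopped at $t$. Since $\partial_\Sigma\varphi_\Sigma=-\frac12\partial_{xx}\varphi_\Sigma$, It\^o's formula shows that $\varphi_{\Sigma(t)}(x-z(t))$ is a bounded martingale under $\nu$. This gives \eqref{mixture}. The moment conditions on $z_i$ follow from $\operatorname{tr}\Sigma_i\le1$.

Draw the next piece from $\kappa(\vartheta_i,\omega)\nu(d\omega)$. The kernel is given by a convergent series of integrals against regular conditional laws, so it is measurable in the earlier pieces. On the exceptional Wiener null set take $\kappa=1$. By Lemma \ref{lem-step}(i), $B$ is Brownian up to $\tau_{i+1}$.

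Given the entire history just after this draw, $\tau_{i+1}$ is known and $z_i'$ has law $\cN_{\Sigma_i}$. Suppose $\tau_{i+1}<t_{j'}$. By Lemma \ref{lem-step}(iii), the conditional density of $\zeta_{i+1}$ given $\cF^B_{\tau_{i+1}}$ belongs to $\cS$. To verify \eqref{local}, write $e=\vartheta_{i+1}-\zeta_{i+1}$ and note that
\[
\mathbf 1_{\{|\zeta_{i+1}-x|\le1\}}\le C\br{z_i'}^\ell\,w\big(x-(\zeta_i-z_i)\big).
\]
By \eqref{env} and H\"older's inequality with $p=2\ell+2$, the expectation of $|e|\br e^{2\ell}\br{z_i'}^\ell$ given the history after the draw is at most $C\theta$. We now condition on $\cF^B_{\tau_{i+1}}$ and apply Lemma \ref{lem-step}(ii). The left side of \eqref{local} is then at most $C\theta w(x)$. Choosing $\theta$ with $C\theta\le\epsilon$ closes the induction.

It remains to prove \eqref{track}. On the event $\{\tau_i\le t_k<\tau_{i+1}\}\in\cF^B_{t_k}$ we have $t\le\tau_{i+1}$ and
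\[
M_s-\int_{t_j}^t\bar\sigma\,dB=\delta(\zeta_i-z_i)+\int_t^{\tau_{i+1}}\bar\sigma\,dB+\int_{\tau_i}^s\bar\sigma\,dW .
\]
By Lemma \ref{lem-step}(ii) and $\ell-m>n$, the $m$th moment of $\zeta_i-z_i$ given $\cF^B_{\tau_{i+1}}$ is at most $C$. The second term is a future increment of an $(\cF^B_t)$-martingale, with quadratic variation at most $\delta^2$. Given $\cF^B_{\tau_{i+1}}$, the third is Gaussian with covariance at most $\delta^2I$. This proves \eqref{track}.
\end{proof}

\section{One Policy for All Reports}\label{sec-policy}

The policy will first round each report to a lattice of mesh $\eta/\sqrt d$. This at most doubles the accuracy parameter. After renaming $\eta$, we may therefore assume that the reports take values in a fixed countable set that is $\eta$-dense in $\R^d$. Choose $h=T/N$ so that
\begin{equation}\label{scales}
K\eta\le\delta=L\sqrt{2h}\le2K\eta,\qquad K:=\max(4/\theta,\,2L).
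\end{equation}
This is possible for small $\eta$, and then $2\eta^2\le h\le1$. Let $\sA$ consist of the step functions on dyadic partitions of $[0,h)$ with values in a fixed countable dense subset of $A$. We write $X_k=X_{t_k}$, and similarly for other processes.

\subsection{Gauges}

A \emph{reference} on $[t_j,t_{j'}]$ from $y$ is a control $\alpha(B)$, adapted to a Brownian path $B$, whose restriction $a_k$ to each grid interval takes finitely many values in $\sA$. Let $Z$ be the corresponding state:
\[
dZ_t=\bar b_t\,dt+\bar\sigma_t\,dB_t,\qquad Z_{t_j}=y,\qquad(\bar b_t,\bar\sigma_t)=(b,\sigma)(t,Z_t,\alpha_t).
\]
By Assumption \ref{ass-lip}(ii), Theorem \ref{thm-tracking} applies to $\bar\sigma$ in any environment. We call the resulting process
\[
\widetilde X_t=y+\int_{t_j}^t\bar b\,ds+M_t
\]
a \emph{shadow} of the reference. In this construction $a_k$, and the path of $Z$ on $[t_k,t_{k+1}]$, are known at time $t_k$. Since $Lh\le\delta$, \eqref{track} gives
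\begin{equation}\label{shadow}
\E\big[\br{(\widetilde X_s-Z_t)/\delta}^m\,\big|\,\cF^B_t\big]\le C,\qquad s,t\in[t_k,t_{k+1}].
\end{equation}

\begin{definition}\label{def-gauge}
Borel functions $D_k:\R^d\times\sA\to[0,\gamma]$, $0\le k<N$, form a \emph{gauge of size} $\gamma$, with constants $C_1$ and $T_0$, if the following hold.
\begin{itemize}
\item[(G1)] $D_k(x,a)\le C_1\br{(x-x')/\delta}^mD_k(x',a)$ for all $k,x,x',a$.
\item[(G2)] For every $y$ and all $j<j'$ with $t_{j'}-t_j\le T_0$, there is a reference on $[t_j,t_{j'}]$ from $y$ all of whose shadows satisfy
\[
\PP\Big(\sum_{k=j}^{j'-1}D_k(\widetilde X_k,a_k)\le\gamma\Big)\ge\frac78 .
\]
\end{itemize}
\end{definition}

In Section \ref{sec-proof}, $D_k(x,a)$ will bound the value lost by taking the action $a$ at the state $x$. By (G1), it can be evaluated at a report instead of the true state.

\subsection{Construction of the policy}

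\begin{proposition}\label{prop-policy}
Let a gauge of size $\gamma$ be given, and let $\eta\le c$. There is a policy with $s_k=t_k$ such that every implementation of accuracy $\eta$ satisfies
\[
\E\sum_{k=0}^{N-1}D_k(X_k,a_k)\le C\gamma .
\]
Here $c$ and $C$ may also depend on $C_1$ and $T_0$.
\end{proposition}

\begin{proof}
Let $T_1\le T_0$ be a constant to be chosen, and assume $h\le T_1/2$. Fix $j<N$ and a possible report $y$. Put $j'=\min(N,\,j+\lfloor T_1/h\rfloor)$, and take the reference provided by (G2). Its actions lie in a finite set $\sA_0$.

A \emph{scenario} describes how the system and the reports respond to actions on $[t_j,t_{j'}]$. It starts with $Y_j=y$ and a hidden random seed, which determines a state $X_j$ with $|X_j-y|\le2\eta$. Given the seed and the past increments, reports and actions, including $a_k$, it produces Brownian increments of $W$ on $[t_k,t_{k+1}]$ and a report $Y_{k+1}$. The conditional $L^p$ norm of $Y_{k+1}-X_{k+1}$ must be at most $\eta$. We first find a strategy and a constant $K_1$ such that, in every scenario,
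\begin{equation}\label{success}
\PP\Big(\sum_{k=j}^{j'-1}D_k(Y_{k+1},a_k)\le K_1\gamma\Big)\ge\frac12 .
\end{equation}

\emph{Step 1. A known scenario.} Run a given scenario with the actions of the reference, and define
\[
R_t=X_t+\xi-\widetilde X_t,\qquad e_k=\Pi\big(Y_k-X_k+R_k\mathbf 1_{\{|R_k|\le3\eta\}}\big).
\]
Then $R_j=X_j-y$ and $e_j=0$. Since $4\eta\le\theta\delta$, this is an environment. Draw $B$ by the rules of Theorem \ref{thm-tracking}.

We have
\[
dR_t=\big(b(t,X_t,\alpha_t)-\bar b_t\big)dt+\big(\sigma(t,X_t,\alpha_t)-\bar\sigma_t\big)dW_t,\qquad X_t-Z_t=R_t-\xi+(\widetilde X_t-Z_t).
\]
The Lipschitz condition, \eqref{shadow}, and the inequalities of Doob and Gronwall give $\E\sup_t|R_t-R_j|^2\le CT_1\delta^2$. By \eqref{scales} we can fix $T_1$ so that this is at most $\eta^2/4$. Then $\sup_t|R_t|\le3\eta$ with probability at least $3/4$.

Choose $K_0$ with $\PP(|\xi|>K_0\delta)\le1/16$, and let
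\[
\Omega_k=\Big\{|\xi|\le K_0\delta,\ \ |R_k|\le3\eta,\ \ \sum_{i=j}^kD_i(\widetilde X_i,a_i)\le\gamma\Big\},\qquad j\le k<j' .
\]
By (G2), all the $\Omega_k$ occur with probability at least $1-\frac1{16}-\frac14-\frac18=\frac9{16}$. The event $\Omega_k$ is determined by the history at $t_k$, and on it $|X_k-\widetilde X_k|\le(K_0+1)\delta$. On $\Omega_k$, the conditional expectation of $\br{(Y_{k+1}-\widetilde X_k)/\delta}^m$ is therefore at most $C$. By (G1),
\[
\E\sum_k\mathbf 1_{\Omega_k}D_k(Y_{k+1},a_k)\le C\,\E\sum_k\mathbf 1_{\Omega_k}D_k(\widetilde X_k,a_k)\le C\gamma .
\]
Take $K_1=16C$. By Markov's inequality, with probability at least $1/2$ all the $\Omega_k$ occur together with the event in \eqref{success}.

The controller does not have the readings $M_k+e_k$. She feeds the same rules with
\[
\Pi\Big(Y_k+\xi-y-\int_{t_j}^{t_k}\bar b\,ds\Big)=M_k+\Pi(Y_k-X_k+R_k),
\]
which she can compute. The two readings agree as long as $|R_k|\le3\eta$, so the two systems coincide on the event just described. Hence \eqref{success} holds in the given scenario, for a strategy that uses only the reports and private randomness.

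\emph{Step 2. All scenarios.} Describe a strategy with actions in $\sA_0$ by the probabilities
\[
P_k(a_j,\dots,a_k\mid y_{j+1},\dots,y_k)
\]
that it returns these actions when fed these reports. They satisfy $\sum_{a_k}P_k=P_{k-1}$, with $P_{j-1}=1$. Conversely, every nonnegative array with this property is realized by drawing $a_k$ from $P_k/P_{k-1}$. The arrays form a convex set, which is compact in the product topology.

Let $Q(\mathbf y\mid\mathbf a)$ be the probability that a scenario returns the reports $\mathbf y$ when fed the actions $\mathbf a$. The probability in \eqref{success} is the sum of $P_{j'-1}(\mathbf a\mid\mathbf y)Q(\mathbf y\mid\mathbf a)$ over a fixed set of pairs $(\mathbf y,\mathbf a)$. It is affine in $P$. It is also continuous in $P$, because there are finitely many $\mathbf a$ and $\sum_{\mathbf y}Q(\mathbf y\mid\mathbf a)=1$. The set of all $Q$ is convex, since the seed may select one of two scenarios.

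By Fan's minimax theorem \cite{Fan}, $\max_P\inf_Q=\inf_Q\max_P$ for a function that is affine in both variables and continuous in the compact one. By Step 1 the right side is at least $1/2$. So one strategy $\pi^{j,y}$ achieves \eqref{success} in every scenario.

\emph{Step 3. Restarting.} The policy runs in rounds. A round begins with one grid interval $[t_{j-1},t_j)$ on which a fixed action is used. If $j<N$, the policy then reads $y=Y_j$ and follows $\pi^{j,y}$. The round is \emph{aborted} as soon as the running sum in \eqref{success} exceeds $K_1\gamma$. Otherwise it is \emph{completed} at $t_{j'}$, or at $T$ if $j=N$. The next round starts immediately. These rules use only countably many histories of reports and actions, so they define a policy.

Consider an implementation of accuracy $\eta$. Since $h\ge\eta^2$, we have
\begin{equation}\label{gridacc}
\E\big[\,|Y_{k+1}-X_{k+1}|^p\,\big|\,\cF_{t_k}\big]\le\eta^p .
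\end{equation}
Condition on the increments, reports and actions up to the start $t_{j-1}$ of a round. Then $|Y_j-X_j|\le2\eta$ with probability at least $1/2$. On this event the rest of the round is a scenario. Its seed is the history up to $Y_j$, and its kernels are the regular conditional laws of the next increments and report. They are admissible by \eqref{gridacc}. On null sets and after an abort, we complete them by reporting a nearby lattice point. Because $U_k$ is independent of the past, the actions have the conditional laws prescribed by $\pi^{j,y}$.

Each round is thus completed with conditional probability at least $1/4$. A completed round has length at least $T_1/2$ or ends at $T$. The expected number of rounds is therefore at most $4(2T/T_1+1)$. Since $D_k\le\gamma$, each round contributes at most $(K_1+2)\gamma$ to $\sum_kD_k(Y_{k+1},a_k)$. This sum has expectation at most $C\gamma$. Finally, by (G1), \eqref{gridacc} and Jensen's inequality,
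\[
\E\big[D_k(Y_{k+1},a_k)\,\big|\,\cF_{t_k}\big]\ge C_1^{-1}D_k(X_k,a_k)\,\E\big[\br{(Y_{k+1}-X_k)/\delta}^{-m}\,\big|\,\cF_{t_k}\big]\ge cD_k(X_k,a_k).\qedhere
\]
\end{proof}

\section{Proof of the Main Result}\label{sec-proof}

It remains to find gauges of sizes $C\delta$ and $C\delta^2$ that dominate the loss. Let $\chi$ be the probability density on $\R^d$ proportional to $\br{x/\delta}^{-m}$. It is even, and
\begin{equation}\label{chi}
\chi(x+y)\le\br{y/\delta}^m\chi(x),\qquad\int|x|^2\chi\,dx\le C\delta^2,\qquad\int|\nabla\chi|\,dx\le C/\delta .
\end{equation}
In both cases we verify (G2) with a reference, provided by (V2), such that
\begin{equation}\label{nearopt}
V(t_j,y)\le\E\Big[V(t_{j'},Z_{t_{j'}})+\int_{t_j}^{t_{j'}}f(t,Z_t,\alpha_t)\,dt\Big]+\delta^2 .
\end{equation}

\subsection{The Lipschitz case}\label{sec-lip}

\begin{proof}[Proof of Theorem \ref{thm-main}(i)]
For a square integrable $\R^d$-valued functional $\Delta$ of the increments of $W$ on $[t_k,t_{k+1}]$, put
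\[
\|\Delta\|^2=\E|\Delta-\E\Delta|^2+h^{-1}|\E\Delta|^2 .
\]
This is a Hilbert norm, and $\E|\Delta|^2\le\|\Delta\|^2$. If $\Delta=\int b'dt+\int\sigma'dW$, then $\|\Delta\|^2\le C\,\E\int(|b'|^2+|\sigma'|^2)dt$.

Start the state at $(t_k,x)$ with the action $a$. Let $\Delta_k(x,a)$ be its increment over the grid interval, and let $F_k(x,a)$ be the expected running reward. Standard estimates give
\begin{equation}\label{incr}
\|\Delta_k(x,a)-\Delta_k(x',a)\|^2\le Ch|x-x'|^2,\qquad|F_k(x,a)-F_k(x',a)|\le Ch|x-x'| .
\end{equation}

\emph{Step 1. A nonnegative regret.} Let $\underline V_k(x)=\min_{x'}[V(t_k,x')+|x-x'|^2/\delta]$. By (V1), $\underline V_k$ is Lipschitz, $|\underline V_k-V(t_k,\cdot)|\le C\delta$, and every minimizer satisfies $|x-x'|\le C\delta$. Let $x'$ be a minimizer, let $\Delta$ be arbitrary, and put $\Delta'=\Delta-\Delta_k(x',a)$. By (V2),
\begin{align*}
\E\,\underline V_{k+1}(x+\Delta)&\le\E\,V\big(t_{k+1},x'+\Delta_k(x',a)\big)+\delta^{-1}\E|x-x'+\Delta'|^2\\
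&\le V(t_k,x')-F_k(x',a)+\delta^{-1}\big[(1+h)|x-x'|^2+2\|\Delta'\|^2\big].
\end{align*}
Together with \eqref{incr}, this shows that for a large constant $C_0$,
\[
q_k(x,a,\Delta):=\underline V_k(x)-\E\,\underline V_{k+1}(x+\Delta)-F_k(x,a)+C_0\big(\delta h+\delta^{-1}\|\Delta-\Delta_k(x,a)\|^2\big)\ge\delta h .
\]

\emph{Step 2. The gauge.} Let $Q_k=\chi*q_k$, where the convolution is in $x$ with $(a,\Delta)$ fixed. Let $v_k=\chi*\underline V_k$, and define
\[
D_k(x,a)=Q_k\big(x,a,\Delta_k(x,a)\big),\qquad\cE_k(x,a,\Delta)=v_k(x)-\E\,v_{k+1}(x+\Delta)-F_k(x,a).
\]
By \eqref{chi}, $|v_k-V(t_k,\cdot)|\le C\delta$ and $\nabla v_k$ is $C/\delta$-Lipschitz. By \eqref{chi} and \eqref{incr},
\begin{equation}\label{QE}
|Q_k-\cE_k|(x,a,\Delta)\le C\big(\delta h+\delta^{-1}\|\Delta-\Delta_k(x,a)\|^2\big).
\end{equation}
In particular $\delta h\le D_k\le C\delta$, by (V1). The bound on $\nabla v_{k+1}$ gives
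\[
Q_k(x,a,\Delta)+Q_k(x,a,2\Delta'-\Delta)\le2Q_k(x,a,\Delta')+C\delta^{-1}\|\Delta-\Delta'\|^2
\]
for all $\Delta,\Delta'$. The second term on the left is nonnegative. Hence
\begin{equation}\label{doubling}
D_k(x,a)\le2Q_k(x,a,\Delta')+C\delta^{-1}\|\Delta'-\Delta_k(x,a)\|^2 .
\end{equation}
Take $\Delta'=\Delta_k(x',a)$. Since $q_k\ge0$, \eqref{chi} gives $Q_k(x,a,\Delta')\le\br{(x-x')/\delta}^mD_k(x',a)$. The last term of \eqref{doubling} is at most $C\br{(x-x')/\delta}^2\delta h$, and $\delta h\le D_k(x',a)$. This proves (G1).

For (G2), consider a shadow of a reference satisfying \eqref{nearopt}. Given the history at $t_k$, the increment $\widetilde\Delta_k=\widetilde X_{k+1}-\widetilde X_k$ has the known integrands $\bar b$ and $\bar\sigma$. With integrals over $[t_k,t_{k+1}]$,
\begin{gather*}
\|\widetilde\Delta_k-\Delta_k(\widetilde X_k,a_k)\|^2\le C\int\big(|\widetilde X_k-Z_t|^2+h\big)dt,\\
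\Big|F_k(\widetilde X_k,a_k)-\int f(t,Z_t,\alpha_t)\,dt\Big|\le C\int\big(|\widetilde X_k-Z_t|+\sqrt h\big)dt .
\end{gather*}
Apply \eqref{doubling} with $\Delta'=\widetilde\Delta_k$, and then \eqref{QE} and \eqref{shadow}. The resulting sum telescopes:
\begin{align*}
\E\sum_{k=j}^{j'-1}D_k(\widetilde X_k,a_k)&\le2\,\E\sum_{k=j}^{j'-1}\cE_k(\widetilde X_k,a_k,\widetilde\Delta_k)+C\delta\\
&\le2\,\E\Big[v_j(\widetilde X_j)-v_{j'}(\widetilde X_{j'})-\int_{t_j}^{t_{j'}}f(t,Z_t,\alpha_t)\,dt\Big]+C\delta .
\end{align*}
By (V1), \eqref{shadow} and \eqref{nearopt}, this is at most $C\delta$. Markov's inequality gives (G2), with $T_0=T$ and $\gamma=C\delta$.

\emph{Step 3. The loss.} For the policy of Proposition \ref{prop-policy}, telescoping and \eqref{QE} give
\[
V(0,x)-J\le\E\sum_k\cE_k\big(X_k,a_k,\Delta_k(X_k,a_k)\big)+C\delta\le\E\sum_kD_k(X_k,a_k)+C\delta\le C\eta.\qedhere
\]
\end{proof}

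\subsection{The smooth case}

\begin{proof}[Proof of Theorem \ref{thm-main}(ii)]
We delay the reports on purpose, and use $Y'_t=Y_{(t-\eta^2)^+}$. By \eqref{accuracy} and the boundedness of $b$ and $\sigma$, the process $Y'$ has accuracy $\eta'=C\eta$ for some $C\ge2$. We apply Section \ref{sec-policy} to $Y'$ and $\eta'$. Then $\eta^2<h\le C\eta^2$.

\emph{Step 1. The gauge.} Let $\bar\Gamma=\chi*\Gamma$, with convolution in $x$, and put
\[
D_k(x,a)=\int_{t_k}^{t_{k+1}}\bar\Gamma\big(t,x,a(t-t_k)\big)\,dt .
\]
Then $0\le D_k\le C\delta^2$ by (V3), and (G1) holds with $C_1=1$ by \eqref{chi}.

To verify (G2), take a reference satisfying \eqref{nearopt}. Let $S$ be its linearized flow:
\[
dS_t=\partial_xb\,S_t\,dt+\sum_i\partial_x\sigma^i\,S_t\,dB^i_t,\qquad S_{t_j}=I,
\]
where $\sigma^i$ are the columns of $\sigma$ and the derivatives are taken at $(t,Z_t,\alpha_t)$. Let $\varrho$ be the first time at which $|S-I|=1/2$, or $t_{j'}$ if there is none. We fix $T_0$ so small that $\PP(\varrho<t_{j'})\le1/16$ whenever $t_{j'}-t_j\le T_0$.

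For $u\in\R^d$ let $Z^u=Z+Su$. Up to $\varrho$, the coefficients of $Z^u$ differ from $(b,\sigma)(t,Z^u_t,\alpha_t)$ by at most $C\min(|u|,|u|^2)$. So its drift and covariance differ from those at $Z^u_t$ by at most $C|u|^2$. Apply It\^o's formula to mollifications of $V$ along $Z^u$, and integrate against $\chi(u)du$. Since $u\mapsto Z^u_t$ is an affine bijection for $t\le\varrho$, dominated convergence removes the mollification. We obtain
\[
\E\int_{t_j}^\varrho\!\int\Gamma(t,Z^u_t,\alpha_t)\chi(u)\,du\,dt\le\int\E\Big[V(t_j,y+u)-V(\varrho,Z^u_\varrho)-\int_{t_j}^\varrho f(t,Z^u_t,\alpha_t)\,dt\Big]\chi(u)\,du+C\delta^2 .
\]
The density $\chi$ is even, and $V$ and $f$ have Lipschitz gradients in $x$. Setting $u=0$ in the expectation therefore changes the right side by at most $C\delta^2$. For $u=0$ the expectation is at most $\delta^2$, by \eqref{nearopt} and the supermartingale property in (V2).

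For $t\le\varrho$, the image of $\chi$ under $u\mapsto S_tu$ has density at least $c\chi$. Hence $\E\int_{t_j}^\varrho\bar\Gamma(t,Z_t,\alpha_t)dt\le C\delta^2$. The event $\{t<\varrho\}$ and the variables $Z_t,\alpha_t$ are $\cF^B_t$-measurable. By \eqref{chi} and \eqref{shadow}, every shadow satisfies
\[
\E\sum_{k=j}^{j'-1}\int_{t_k}^{t_{k+1}}\mathbf 1_{\{t<\varrho\}}\bar\Gamma(t,\widetilde X_k,\alpha_t)\,dt\le C\,\E\int_{t_j}^\varrho\bar\Gamma(t,Z_t,\alpha_t)\,dt\le C\delta^2 .
\]
Markov's inequality and the choice of $T_0$ give (G2) with $\gamma=C\delta^2$.

\emph{Step 2. The loss.} Use the policy of Proposition \ref{prop-policy} with the reports $Y'$. It reads $Y$ at the times $s_k=(t_k-\eta^2)^+$. Let $k\ge1$, and condition on $\cF_{s_k}\vee\sigma(U_k)$. Then $a_{k-1}$ and $a_k$ are known, and $W$ is still Brownian after $s_k$. So on $[s_k,t_{k+1}]$ the state is a uniformly elliptic diffusion with deterministic coefficients, which are bounded and Lipschitz in $x$.

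Its generator can be written in divergence form with a bounded drift. By Aronson's estimate \cite{Aronson}, its transition density over a time $s\le T$ is at most $Cs^{-d/2}\exp(-c|x'-x|^2/s)$. For $t\in[t_k,t_{k+1}]$, the time $t-s_k$ is comparable to $\delta^2$. The conditional density of $X_t$ is thus at most $C\chi(\cdot-X_{s_k})$, and
\[
\E\int_{t_k}^{t_{k+1}}\Gamma(t,X_t,\alpha_t)\,dt\le C\,\E D_k(X_{s_k},a_k)\le C\,\E D_k(X_{t_k},a_k).
\]
The last step uses (G1) and the fact that $\br{(X_{t_k}-X_{s_k})/\delta}^{-m}$ has conditional expectation at least $c$. The first grid interval contributes at most $Ch$. By (V3) and Proposition \ref{prop-policy}, $V(0,x)-J\le C\delta^2\le C\eta^2$.
\end{proof}

\section{Delay, Noise and an Example}\label{sec-appl}

In this section Assumption \ref{ass-lip} is in force. Put $\iota=2$ if Assumption \ref{ass-smooth} also holds, and $\iota=1$ otherwise. The parameters $H,\rho,\varepsilon$ lie in $(0,1]$.

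\subsection{Delayed and noisy information}

\begin{corollary}\label{cor-appl}
(i) There is a policy, depending on the reports only through $H$ and $\rho$, that loses at most $C(\sqrt H+\rho)^\iota$ in every implementation with
\[
Y_t=X_{t-\Theta_t}+\Xi_t,\qquad0\le\Theta_t\le\min(H,t),\qquad|\Xi_t|\le\rho .
\]
The delay $\Theta$ and the error $\Xi$ may be random, unobserved and dependent on the state.

(ii) Let $V^H(x)$ be the value of the delayed problem of \cite{SZ} started at $x$, in which $\alpha_t$ is a function of the path of $X$ on $[0,(t-H)^+]$. Then $0\le V(0,x)-V^H(x)\le CH^{\iota/2}$.

(iii) Let the controller observe $dO_t=G(X_t)\,dt+\varepsilon\,d\widetilde W_t$. Here $G$ is Lipschitz and has a Lipschitz left inverse $G^-$ defined on the whole observation space, and $\widetilde W$ is a Brownian motion in the same filtration as $W$. Then some control adapted to $O$ loses at most $C\varepsilon^{\iota/2}$, where $C$ also depends on $G$ and $G^-$.
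\end{corollary}

\begin{proof}
In (i), $|Y_t-X_t|$ is at most $\rho$ plus the oscillation of $X$ on $[(t-H)^+,t]$. By the Burkholder--Davis--Gundy inequality, $Y$ has accuracy $\rho+C\sqrt H$. The same argument gives accuracy $C\sqrt H$ for $Y_t=X_{(t-H)^+}$ in (ii).

In (iii), take $Y_t=G^-\big((O_t-O_{t-\varepsilon})/\varepsilon\big)$ for $t\ge\varepsilon$, and $Y_t=x$ before. The error is bounded by a constant times the oscillations of $X$ and $\widetilde W$ on $[(t-\varepsilon)^+,t]$. So $Y$ has accuracy $C\sqrt\varepsilon$.

Now apply Theorem \ref{thm-main}. In (ii) and (iii), take the $U_k$ independent of the noises. Then $J$ is an average over their values, and some fixed choice of them does at least as well.
\end{proof}

\subsection{An example}

The orders in Theorem \ref{thm-main} cannot be improved, even for a known constant delay.

\begin{example}\label{ex-sharp}
Let $d=1$, $T=1$, $x=0$, $A=[1,2]$, $b=f=0$ and $\sigma=a$. For $H\in(0,1]$ put $\varepsilon=\sqrt{H/8}$, and let $g(x)=\varepsilon^\iota\sin(x/\varepsilon)$ with $\iota\in\{1,2\}$. These data satisfy Assumption \ref{ass-lip}, and for $\iota=2$ also Assumption \ref{ass-smooth}, with constants independent of $H$. Every randomized control based on the reports $Y_t=X_{(t-H)^+}$ satisfies
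\[
V(0,0)-J\ge\frac1{25}\Big(\frac H8\Big)^{\iota/2}.
\]
\end{example}

\begin{proof}
Condition on the path of $X$ up to $1-H$ and on the independent randomization. The control on $[1-H,1]$ is then known, so $X_1$ is Gaussian with variance at least $H=8\varepsilon^2$. Hence $J\le\varepsilon^\iota e^{-4}$.

With full information, use $\alpha=1$ until $1-\varepsilon^2$, and let $s=\sin(X_{1-\varepsilon^2}/\varepsilon)$. Then use $\alpha=1$ if $s>0$, and $\alpha=2$ otherwise. By symmetry, $\E s^+=\E s^-\ge\frac12\E s^2\ge\frac18$. Therefore
\[
V(0,0)\ge\varepsilon^\iota\big(e^{-1/2}\,\E s^+-e^{-2}\,\E s^-\big)\ge\varepsilon^\iota\,\frac{e^{-1/2}-e^{-2}}8 .
\]
Finally, $(e^{-1/2}-e^{-2})/8-e^{-4}>1/25$.
\end{proof}

\begin{remark}\label{rem-open}
Assumption \ref{ass-lip}(ii) is used only through Lemma \ref{lem-step}(iii), where the noise of one stage must damp high frequencies in every direction of $\R^n$. We do not know whether Theorem \ref{thm-main}(i) holds when the noise can be much weaker in some of these directions than in others. We also note that the policy comes from a minimax theorem, and we make no claim about the cost of computing it.
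\end{remark}

\begin{thebibliography}{99}
\bibitem{Aronson} D.~G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.
\bibitem{BEHZ} E. Bayraktar, I. Ekren, X. He and X. Zhang, Quantitative particle approximation for controlled nonlinear filtering, arXiv:2608.00686.
\bibitem{BK} E. Bayraktar and A.~D. Kara, Approximate Q-learning for controlled diffusion processes and its near optimality, arXiv:2203.07499.
\bibitem{BMNO} B. Bozkurt, A. Mahajan, A. Nayyar and Y. Ouyang, Sub-optimality bounds for certainty equivalent policies in partially observed systems, arXiv:2602.02814.
\bibitem{CRS} F.~H. Clarke, L. Rifford and R.~J. Stern, Feedback in state constrained optimal control, \emph{ESAIM Control Optim. Calc. Var.} 7 (2002), 97--133.
\bibitem{DPY} Y.~E. Demirci, S. Pradhan and S. Y\"uksel, Near optimal finite model POMDP approximation of controlled diffusion with partial information, arXiv:2610.28377.
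\bibitem{Dolinsky} Y. Dolinsky, Long-horizon investment with delayed information in a mean-reverting market, arXiv:2610.21447.
\bibitem{Eldan} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, \emph{Geom. Funct. Anal.} 23 (2013), 532--569.
\bibitem{Fan} K. Fan, Minimax theorems, \emph{Proc. Nat. Acad. Sci. USA} 39 (1953), 42--47.
\bibitem{FG} H.~G. Feichtinger and K. Gr\"ochenig, Iterative reconstruction of multivariate band-limited functions from irregular sampling values, \emph{SIAM J. Math. Anal.} 23 (1992), 244--261.
\bibitem{FP} W.~H. Fleming and \'E. Pardoux, Optimal control for partially observed diffusions, \emph{SIAM J. Control Optim.} 20 (1982), 261--285.
\bibitem{Ishii} H. Ishii, On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions, \emph{Funkcial. Ekvac.} 38 (1995), 101--120.
\bibitem{JPR} E.~R. Jakobsen, A. Picarelli and C. Reisinger, Improved order 1/4 convergence for piecewise constant policy approximation of stochastic control problems, \emph{Electron. Commun. Probab.} 24 (2019); arXiv:1901.01193.
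\bibitem{Krylov80} N.~V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.
\bibitem{Krylov99} N.~V. Krylov, Approximating value functions for controlled degenerate diffusion processes by using piece-wise constant policies, \emph{Electron. J. Probab.} 4 (1999), no.~2.
\bibitem{Mortensen} R.~E. Mortensen, Stochastic optimal control with noisy observations, \emph{Internat. J. Control} 4 (1966), 455--464.
\bibitem{Picard} J. Picard, Nonlinear filtering of one-dimensional diffusions in the case of a high signal-to-noise ratio, \emph{SIAM J. Appl. Math.} 46 (1986), 1098--1125.
\bibitem{SZ} Y.~F. Saporito and J. Zhang, Stochastic control with delayed information and related nonlinear master equation, \emph{SIAM J. Control Optim.} 57 (2019), 693--717.
\bibitem{Sontag} E.~D. Sontag, Clocks and insensitivity to small measurement errors, \emph{ESAIM Control Optim. Calc. Var.} 4 (1999), 537--557.
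\bibitem{Wonham} W.~M. Wonham, On the separation theorem of stochastic control, \emph{SIAM J. Control} 6 (1968), 312--326.
\end{thebibliography}

\end{document}
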